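\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hr}{\mathcal{H}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hel}{\mathcal{H}_{el}}
\newcommand{\hel}{H_{\mathrm{el}}}
\newcommand{\gs}{\Phi_g}
\newcommand{\go}{\Phi_0}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The photoelectric effect:\\ A short proof of Zenk's ionisation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Zenk's theorem on the photoelectric
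effect in Pauli-Fierz models: the ionisation probability has no zeroth order,
and its second order is a sum of one photon terms which obey Einstein's energy
balance. The proof needs no higher order estimates and no double commutators.
Instead we expand the ground state in a geometric series, in which each step
adds at most two photons, and apply dominated convergence to Cook's formula.
Several of the original hypotheses turn out to be unnecessary.

\medskip\noindent
{\bf MSC:} 81Q10, 81V10, 47N50.

\medskip\noindent
{\bf Keywords:} Photoelectric Effect, Pauli-Fierz Operators, Cook's Method.
\end{abstract}

\section{The photoelectric effect in Pauli-Fierz models}

\subsection{Introduction}
According to Einstein \cite{Ei}, light of frequency $\nu$ ionises a target one
photon at a time, and the electron leaves with kinetic energy
$h\nu-\Delta E$, where $\Delta E$ is the ionisation gap. The derivation of this
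rule from non relativistic quantum electrodynamics went through three stages:
\begin{itemize}
\item In 2001 Bach, Klopp and Zenk \cite{BKZ} proved it in leading order for an
atom with one bound state and a linear interaction.
\item In 2006 Zenk \cite{Z} treated Schr\"odinger operators with any number of
bound states, and interactions with a linear and a quadratic part. This is the
theorem we prove again.
\item In 2009 Griesemer and Zenk \cite{GZ} treated unmodified minimal coupling,
with explicit error bounds for the scattering states. That model is covered
neither by \cite{Z} nor by the present paper.
\end{itemize}
The proofs in \cite{Z} and \cite{GZ} share two laborious steps. Our aim is to
remove both.
\begin{itemize}
\item {\em Control of the ground state.} To add $N$ photons to the ground
state, both papers bound high powers of the field energy on it. In
\cite[Lemma 2.3]{Z} this takes an almost analytic extension, bounds relative to
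high powers of the interacting Hamiltonian, and a long appendix of weighted
estimates. We iterate the eigenvalue equation and count photons
(Lemma \ref{lem:gs}). The only estimate which enters is the relative bound that
is needed for self-adjointness anyway.
\item {\em Passage to the free dynamics.} Both papers estimate double
commutators with the interaction (\cite[Corollary 3.7]{Z},
\cite[Lemma 3.4]{GZ}); in \cite{Z} this goes with an auxiliary time scale and
extra regularity of the coupling. We pull the long time evolution out of Cook's
integral. The remaining integral converges to a fixed vector, and on a fixed
vector strong convergence of the dynamics is enough (Theorem \ref{thm:exp}).
\end{itemize}
The remaining ideas are known. Cook's method for asymptotic fields goes back
to \cite{HK}, see also \cite{FGS}. The decay of a single commutator, the
separation of bound and escaping states and the orthogonality argument for
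additivity are those of \cite{BKZ,Z}. Cook's integral over the whole time axis
is the central object of \cite{GZ}. The identity we iterate is familiar from the
Feshbach method, see \cite{BFS}, and the use of a Hilbert-Schmidt kernel to
obtain generalised eigenfunctions is classical, see \cite{PS}. We prove
everything we need from these sources and quote only textbook facts.

Chapter \ref{ch2} contains the model and the series for the ground state,
Chapter \ref{ch3} the expansion of the time evolution, and Chapter \ref{ch4}
the formulas for the ionisation probability. The appendix extends the range of
times and is not needed for the theorems of \cite{Z}. Statements in \cite{Z}
and \cite{GZ} are numbered as in the arXiv versions.

\subsection{Ionisation probability and the main theorem}
Let $H_g=H_0+gW^{(1)}+g^2W^{(2)}$, with $H_0=\hel+H_f$, be the Pauli-Fierz
operator of Chapter \ref{ch2}. Let $\gs$ be its ground state, $E_g$ its ground
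state energy and
\[K_g:=H_g-E_g .\]
For $g=0$ we have $\go=\varphi_0\otimes\Omega$ and $E_0=e_0$. A photon cloud and
its free evolution are
\[A=\prod_{j=1}^N a^*(f_j),\qquad
A_s:=e^{-isH_0}Ae^{isH_0}=\prod_{j=1}^N a^*(f_{j,s}),\qquad
f_{j,s}:=e^{-is\omega}f_j .\]
The incoming state is the limit of
$A(t)\gs:=e^{-itH_g}A_{-t}e^{itH_g}\gs$ for $t\to\infty$. At a time
$\tau=\tau(g)$ one looks for the electron with $F_R:=\one_{\{|x|\ge R\}}$. As in
\cite{Z}, the zeroth and second order of the ionisation probability are
\begin{align}
Q^{(0)}(A)&:=\lim_{R\to\infty}\lim_{g\searrow0}\lim_{t\to\infty}
\|F_Re^{-i\tau H_g}A(t)\gs\|^2, \label{Q0}\\
Q^{(2)}(A)&:=\lim_{R\to\infty}\lim_{g\searrow0}\lim_{t\to\infty}
g^{-2}\|F_R(e^{-i\tau K_g}A(t)\gs-A_\tau\gs)\|^2 . \label{Q2}
\end{align}
In (\ref{Q2}) the middle limit may be read as $\limsup$ or as $\liminf$. We
prove that both give the same value, see also Remark \ref{rem:lim}. We write
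$P_{ac}:=\one_{ac}(\hel)$, $P_{pp}:=\one_{pp}(\hel)$ and
\begin{equation}\label{Psi}
\Psi:=\int_{\R}ds\,e^{isK_0}[W^{(1)},A_s]\go .
\end{equation}

\begin{theorem}\label{main}
Suppose Hypotheses \ref{H1}--\ref{H4} below, and let $\tau(g)\to\infty$ and
$g\tau(g)\to0$ for $g\searrow0$. Then:
\begin{itemize}
\item[(a)] $Q^{(0)}(A)=0$.
\item[(b)] $Q^{(2)}(A)=\|P_{ac}\Psi\|^2$.
\item[(c)] If $A=\prod_j a_+^*(\phi_j)^{m_j}a_-^*(\phi_j)^{n_j}$ with
orthonormal $\phi_j\in C_0^2(\R^3\setminus\{0\})$, and
$Q^{(2)}_\lambda(\phi):=Q^{(2)}(a^*_\lambda(\phi))$, then
\[\frac{Q^{(2)}(A)}{\prod_j m_j!\,n_j!}
=\sum_j\Big(m_jQ^{(2)}_+(\phi_j)+n_jQ^{(2)}_-(\phi_j)\Big).\]
\item[(d)] If Hypothesis \ref{H5} holds as well, then, with
$\widehat\rho_\lambda$ from (\ref{rho}) and the surface measure $\mu$,
\[Q^{(2)}_\lambda(\phi)=\int_{\R^3}dp\,\Big|\,2\pi\int_{|k|=p^2-e_0}d\mu(k)\,
\widehat\rho_\lambda(p,k)\phi(k)\Big|^2 .\]
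\end{itemize}
\end{theorem}

These are Theorem 4.1, Theorem 4.2, Lemma 4.3 and Theorem 4.6 of \cite{Z}.
There (b)--(d) are proven for $g^{-\alpha}<\tau(g)<g^{-\beta}$ with
$0<\alpha<\beta<1$. We obtain (a) for arbitrary $\tau(g)$, and the appendix
gives (b)--(d) whenever $\tau(g)\to\infty$ and $g\tau(g)$ is bounded. The factor
$2\pi$ in (d) corrects a slip: it is present in \cite{BKZ} and in the proof of
\cite[Theorem 4.6]{Z}, but is missing from the last line of that proof and from
the statement.

\section{The model, its hypotheses and first consequences}\label{ch2}
We write $\la x\ra=(1+|x|^2)^{1/2}$. Constants $C$ may depend on the model and
the photon cloud, but not on $g$, on times or on the index $n$.

\subsection{The electron}
\begin{hypothesis}\label{H1}
$\hel=-\Delta+V$ acts in $\Hel=L^2(\R^3)$, where $V$ is real and
$-\Delta$-bounded with bound $<1$. The number $e_0=\inf\sigma(\hel)<0$ is an
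eigenvalue with normalised eigenvector $\varphi_0$, and
$\sigma_{sc}(\hel)=\emptyset$.
\end{hypothesis}
From now on $h:=\hel-e_0+1\ge1$. The operator $(1-\Delta)h^{-1}$ is bounded, and
$\la x\ra^{-2}(1-\Delta)^{-1}$ is Hilbert-Schmidt because
$\la\cdot\ra^{-2}\in L^2(\R^3)$. Hence
\begin{equation}\label{HS}
\la x\ra^{-2}h^{-1}\quad\mbox{is Hilbert-Schmidt.}
\end{equation}

\subsection{The photons}
Let $\F$ be the bosonic Fock space over $L^2(\R^3\times\Z_2)$, with vacuum
$\Omega$. We write $\xi=(k,\lambda)$, $\lambda=\pm$, and
$\int d\xi=\sum_\lambda\int dk$. The field energy is $H_f=d\Gamma(\omega)$ with
$\omega(\xi)=|k|$. In $\hr=\Hel\otimes\F$ we put
\[L:=H_0-e_0+1=h+H_f .\]
Since $h$ and $H_f+1$ commute and are both $\le L$, the operators
$(H_f+1)L^{-1}$ and $h^{1/2}(H_f+1)^{1/2}L^{-1}$ are contractions.

Fix $\delta>0$ and call a photon {\em hard} if $\omega\ge\delta$. The number of
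hard photons $\mathbf N=d\Gamma(\one_{\{\omega\ge\delta\}})$ commutes with
$H_0$, and $\delta\mathbf N\le H_f$. We work in the spaces
\[\hr_n:=\mathrm{Ran}\,\one_{[0,n]}(\mathbf N),\qquad
\D_n:=\hr_n\cap\D(H_0),\]
where $\D(H_0)$ and $\D_n$ carry the norm $\|L\psi\|$.

\subsection{The interaction}
For a function $B(\xi)$ whose values are operators in $\Hel$ let
\[a^*[B]=\int d\xi\,B(\xi)\otimes a^*(\xi),\qquad
a[B]=\int d\xi\,B(\xi)\otimes a(\xi),\]
and let $a^\#$ stand for $a$ or $a^*$. The interaction is
$W=gW^{(1)}+g^2W^{(2)}$ with
\begin{align*}
W^{(1)}&=a^*[w^{(1,0)}]+a[w^{(0,1)}],\\
W^{(2)}&=\sum_{\iota=1}^3\Big(a^*[G_\iota]^2+a[G_\iota^*]^2
+a^*[G_\iota^*]\,a[G_\iota]+a^*[G_\iota]\,a[G_\iota^*]\Big).
\end{align*}
\begin{hypothesis}\label{H2}
$w^{(1,0)}(\xi)$ and $w^{(0,1)}(\xi)$ are adjoint to each other on
$\D(h^{1/2})$. Each of the functions
\[v_+:=w^{(1,0)}h^{-1/2},\qquad v_-:=w^{(0,1)}h^{-1/2},\qquad G_1,\ G_2,\ G_3\]
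takes values in the bounded operators, is $C^2$ in
$k\in\R^3\setminus\{0\}$ in operator norm, and is square integrable with
respect to $(1+\omega^{-1})\,d\xi$.
\end{hypothesis}

\subsubsection{The relative bound}
The following lemma is standard.
\begin{lemma}\label{lem:rel}
If $B,B'$ are among $v_\pm,G_\iota,G_\iota^*$, then
\begin{equation}\label{abound}
\|a^\#[B]\psi\|\le C\|(H_f+1)^{1/2}\psi\|,\quad
\|a^\#[B]a^\#[B']\psi\|\le C\|(H_f+1)\psi\|.
\end{equation}
In particular $W^{(1)}L^{-1}$ and $W^{(2)}L^{-1}$ are bounded.
\end{lemma}
\begin{proof}
View $\psi$ as a sequence of $\Hel$-valued functions of the photon variables
and let $|\psi|\in\F$ be its pointwise norm. With
$q(\xi)=\|B(\xi)\|+\|B'(\xi)\|$ we have $|a^\#[B]\psi|\le a^\#(q)|\psi|$
pointwise, and the same for $B'$. So it suffices to treat the scalar case
$B=B'=q$. The Schwarz inequality gives
\[\|a(q)^m\psi\|\le\|\omega^{-1/2}q\|^m\,\|H_f^{m/2}\psi\|,\qquad m=0,1,2 .\]
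By normal ordering, $\|a^\#(q)\psi\|^2$ and $\|a^\#(q)a^\#(q)\psi\|^2$ are
linear combinations of the $\|a(q)^m\psi\|^2$ with $m\le1$ and $m\le2$
respectively. This proves (\ref{abound}). For the last claim note that
$W^{(1)}=(a^*[v_+]+a[v_-])h^{1/2}$.
\end{proof}
Thus there is a $c\ge1$ such that
\begin{equation}\label{W}
\|W\psi\|\le cg\|L\psi\| \qquad (0\le g\le1).
\end{equation}
From now on $cg\le\frac14$, so $H_g$ is self-adjoint on $\D(H_0)$ by the
Kato-Rellich theorem. Each term of $W$ creates at most two photons, hence
\begin{equation}\label{two}
W^{(j)}\D_n\subseteq\hr_{n+2},\qquad j=1,2 .
\end{equation}

\subsubsection{A series for the ground state}
\begin{hypothesis}\label{H3}
For small $g>0$, $E_g=\inf\sigma(H_g)$ is an eigenvalue with a normalised
eigenvector $\gs$, and $\|\gs-\la\go,\gs\ra\go\|\to0$ for $g\searrow0$.
\end{hypothesis}
The phase of $\gs$ does not affect (\ref{Q0}) and (\ref{Q2}). We choose
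$\la\go,\gs\ra\ge0$, so that
\[\eps_g:=g+\|\gs-\go\|\to0 .\]
From $\la\go,W\go\ra=0$ we get $E_g\le e_0$ and
$(E_g-e_0)\la\go,\gs\ra=\la W\go,\gs-\go\ra$, so
\begin{equation}\label{E}
0\le e_0-E_g=o(g).
\end{equation}
Duhamel's formula, (\ref{W}) and (\ref{E}) give
$\|(e^{-isK_g}-e^{-isK_0})\psi\|\le Cg|s|\,\|L\psi\|$. As $\D(H_0)$ is dense,
\begin{equation}\label{strong}
e^{-isK_g}-e^{-isK_0}\to0\quad\mbox{strongly, if $g\to0$ and $gs\to0$.}
\end{equation}
The next lemma replaces all higher order estimates.

\begin{lemma}\label{lem:gs}
Let $\nu\ge1/\delta$ be an integer. Then
\[\gs=\go+\sum_{n=0}^\infty\chi_n\qquad\mbox{with}\qquad
\chi_n\in\D_{\nu+2n},\quad\|L\chi_n\|\le C\eps_g2^{-n}.\]
\end{lemma}
\begin{proof}
Let $P:=\one_{[1,2]}(L)$. On the range of $\one-P$ we have
$H_0-E_g\ge L-1\ge L/2$. By (\ref{W}) the operator
\[T:=-(H_0-E_g)^{-1}(\one-P)W\]
therefore has norm $\le2cg\le\frac12$ on $\D(H_0)$. The eigenvalue equation
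$(H_0-E_g)\gs=-W\gs$ implies $\gs=P\gs+T\gs$, so
\[\gs=\sum_{n=0}^\infty T^nP\gs .\]
On the range of $P$ we have $\delta\mathbf N\le H_f\le1$, so $P\gs\in\D_\nu$.
By (\ref{two}), $T^nP\gs\in\D_{\nu+2n}$. Put $\chi_0=P(\gs-\go)$ and
$\chi_n=T^nP\gs$ for $n\ge1$. Then $\|L\chi_0\|\le2\eps_g$ and
$\|L\chi_n\|\le2(2cg)^n\le8cg\,2^{-n}$ for $n\ge1$.
\end{proof}

\subsection{The photon cloud}
\begin{hypothesis}\label{H4}
$f_j(\cdot,\lambda)\in C_0^2(\R^3\setminus\{0\})$ for $j=1,\dots,N$ and
$\lambda=\pm$.
\end{hypothesis}
As usual $a^*_\lambda(\phi)=a^*(f)$ for
$f(k,\lambda')=\delta_{\lambda\lambda'}\phi(k)$. We choose $\delta$ so small
that all $f_j$ are supported in $\{\omega\ge\delta\}$. For $f$ with compact
support in this set,
\begin{equation}\label{astar}
\|a^*(f)\psi\|\le\|f\|\,\|(\mathbf N+1)^{1/2}\psi\|,\qquad
[H_0,a^*(f)]=a^*(\omega f).
\end{equation}
Consequently the maps
\begin{equation}\label{poly}
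a^*(f_{j,s}):\hr_n\to\hr_{n+1},\qquad a^*(f_{j,s}):\D_n\to\D_{n+1}
\end{equation}
have norms $\le C\sqrt{n+1}$.

\begin{remark}
Hypotheses \ref{H1}--\ref{H4} follow from Hypotheses 1--5 and $(\hel,0,0)$ of
\cite{Z}. We do not need the additional regularity in $(\hel,1)$ and
$(\hel,1,1)$, the uniform spatial localisation of $\gs$, or a rate in
Hypothesis \ref{H3}.
\end{remark}

\section{Expansion of the time evolution}\label{ch3}
Hypotheses \ref{H1}--\ref{H4} are assumed for the rest of the paper.

\subsection{A commutator estimate}
If $Y\in C_0^2(\R^3\setminus\{0\})$ takes values in a Banach space, then
\begin{equation}\label{decay}
\Big\|\int dk\,e^{-is|k|}Y(k)\Big\|\le C_Y\la s\ra^{-2},
\end{equation}
because the integral is the Fourier transform of the $C_0^2$ function
$r\mapsto\int_{|k|=r}Y\,d\mu$, extended by zero to $r\le0$.

\begin{lemma}\label{lem:comm}
For $j=1,2$ and $\psi\in\D_n$,
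\[\|[W^{(j)},A_s]\psi\|\le C(n+1)^{N/2}\la s\ra^{-2}\|L\psi\| .\]
\end{lemma}
\begin{proof}
Let $f=f_{l,s}$ and $B\{f\}:=\int d\xi\,B(\xi)f(\xi)$. The canonical
commutation relations give
\begin{align}
[W^{(1)},a^*(f)]&=v_-\{f\}\,h^{1/2},\label{c1}\\
[W^{(2)},a^*(f)]&=\sum_{\iota}\Big(G_\iota^*\{f\}\,a[G_\iota^*]
+\big(a[G_\iota^*]+a^*[G_\iota]\big)G_\iota^*\{f\}
+a^*[G_\iota^*]\,G_\iota\{f\}\Big).\nonumber
\end{align}
Each $B\{f\}$ here acts on the electron only, and has norm $\le C\la s\ra^{-2}$
by (\ref{decay}). So by (\ref{abound}) both commutators map $\D_m$ to
$\hr_{m+1}$ with norm $\le C\la s\ra^{-2}$, uniformly in $m$. Now apply
(\ref{poly}) to the other factors in
\[[W^{(j)},A_s]=\sum_{l=1}^N\Big(\prod_{i<l}a^*(f_{i,s})\Big)
[W^{(j)},a^*(f_{l,s})]\Big(\prod_{i>l}a^*(f_{i,s})\Big).\qedhere\]
\end{proof}
In particular the integral (\ref{Psi}) converges absolutely. By (\ref{c1}),
\begin{equation}\label{Psi2}
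\Psi=\sum_{j=1}^Nu(f_j)\otimes\prod_{l\ne j}a^*(f_l)\Omega,
\end{equation}
where
\begin{equation}\label{u}
u(f):=\int_\R ds\int d\xi\,e^{is(\hel-e_0-\omega(\xi))}f(\xi)\,
w^{(0,1)}(\xi)\varphi_0\in\Hel .
\end{equation}

\subsection{Cook's formula and the incoming state}
\begin{lemma}\label{lem:cook}
The vectors $A_s\gs$ and $J_g(s):=[W^{(1)}+gW^{(2)},A_s]\gs$ are well defined,
and
\begin{equation}\label{J}
\|A_s(\gs-\go)\|\le C\eps_g,\quad
\|J_0(s)\|\le \frac{C}{\la s\ra^{2}},\quad
\|J_g(s)-J_0(s)\|\le \frac{C\eps_g}{\la s\ra^{2}}.
\end{equation}
With $\Psi_g(t,\tau):=\int_{-t}^\tau ds\,e^{isK_g}J_g(s)$ we have
\begin{equation}\label{cook}
e^{-i\tau K_g}A(t)\gs=A_\tau\gs-ig\,e^{-i\tau K_g}\Psi_g(t,\tau).
\end{equation}
The limit $A(\infty)\gs:=\lim_{t\to\infty}A(t)\gs$ exists, and (\ref{cook})
holds for $t=\infty$ too.
\end{lemma}
\begin{proof}
By (\ref{W}), (\ref{two}) and (\ref{poly}), the norms of $A_s$, $W^{(j)}A_s$,
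$A_sW^{(j)}$ and $A_sK_g$ on $\D_n$ grow at most polynomially in $n$, uniformly
in $s$. The same is true for their partial products. The terms of the series in
Lemma \ref{lem:gs} decay geometrically. Since creation operators are closed and
$W^{(j)}$, $K_g$ are $L$-bounded, all these operators can be applied to $\gs$
term by term, with convergence uniform in $s$. Summing the bounds from
(\ref{poly}) and Lemma \ref{lem:comm} gives (\ref{J}).

For $\psi\in\D_n$, (\ref{astar}) shows that $s\mapsto A_s\psi$ is continuous in
$\D(H_0)$ and continuously differentiable in $\hr$, with derivative
$-i[H_0,A_s]\psi$. Hence
\[\frac{d}{ds}\,e^{isK_g}A_s\psi=ie^{isK_g}\big([W,A_s]+A_sK_g\big)\psi .\]
Integrate over $[-t,\tau]$ and sum over $\psi=\go,\chi_0,\chi_1,\dots$. As
$K_g\gs=0$, the result is
\[e^{i\tau K_g}A_\tau\gs-e^{-itK_g}A_{-t}\gs=ig\Psi_g(t,\tau).\]
The second term on the left is $A(t)\gs$, which proves (\ref{cook}). The last
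claim holds because $J_g$ is integrable.
\end{proof}

\subsection{The leading term}
The following theorem contains \cite[Theorem 3.10]{Z}.
\begin{theorem}\label{thm:exp}
Let $\tau=\tau(g)\to\infty$ and $g\tau\to0$. Then, uniformly in
$t\in[g^{-1},\infty]$,
\[e^{-i\tau K_g}A(t)\gs=A_\tau\gs-ig\,e^{-i\tau K_0}\Psi+o(g).\]
\end{theorem}
\begin{proof}
By (\ref{cook}) the norm of the remainder, divided by $g$, is at most
\begin{equation}\label{split}
\|\Psi_g(t,\tau)-\Psi\|+\|(e^{-i\tau K_g}-e^{-i\tau K_0})\Psi\| .
\end{equation}
The second term tends to zero by (\ref{strong}). By (\ref{J}) the first one is
at most
\[C\big(\eps_g+t^{-1}+\tau^{-1}\big)
+\int_\R ds\,\|(e^{isK_g}-e^{isK_0})J_0(s)\| .\]
The integrand is bounded by $C\la s\ra^{-2}$ and tends to zero for each fixed
$s$, again by (\ref{strong}). Dominated convergence finishes the proof.
\end{proof}

\section{The ionisation probability in zeroth and second order}\label{ch4}

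\subsection{The zeroth order}
\begin{proof}[Proof of Theorem \ref{main}(a)]
By (\ref{J}) and (\ref{cook}),
$\|e^{-i\tau K_g}A(\infty)\gs-A_\tau\go\|\le C\eps_g$ for all $\tau$. So for any
choice of $\tau(g)$ the two inner limits in (\ref{Q0}) give
$\|F_R\varphi_0\|^2\|A\Omega\|^2$. This tends to zero for $R\to\infty$.
\end{proof}

\subsection{The second order and its additivity}
\begin{proof}[Proof of Theorem \ref{main}(b)]
We use the argument of the RAGE theorem, cf. \cite{RS3}. For $u\in\Hel$,
\[\lim_{R\to\infty}\sup_\tau\|F_Re^{-i\tau\hel}P_{pp}u\|=0,\qquad
\lim_{\tau\to\infty}\|(\one-F_R)e^{-i\tau\hel}P_{ac}u\|=0 .\]
The first limit is clear when $P_{pp}u$ is a finite sum of eigenvectors. The
second holds for $u\in\D(h)$, because $(\one-F_R)h^{-1}$ is compact by
(\ref{HS}) and $e^{-i\tau\hel}P_{ac}hu\to0$ weakly by the Riemann-Lebesgue
lemma. Both extend to all $u$ by density.

Since $\sigma_{sc}(\hel)=\emptyset$, we have
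$F_R-P_{ac}=F_RP_{pp}-(\one-F_R)P_{ac}$. By (\ref{Psi2}), $\Psi$ is a finite sum
of product vectors. Hence
\begin{equation}\label{rage}
\lim_{R\to\infty}\limsup_{\tau\to\infty}
\|(F_R-P_{ac})e^{-i\tau K_0}\Psi\|=0 .
\end{equation}
By Theorem \ref{thm:exp}, the limit $t\to\infty$ in (\ref{Q2}) equals
\begin{equation}\label{free}
\|F_Re^{-i\tau(g)K_0}\Psi\|^2+o(1).
\end{equation}
Now (b) follows from (\ref{rage}) and
$\|P_{ac}e^{-i\tau K_0}\Psi\|=\|P_{ac}\Psi\|$.
\end{proof}

\begin{remark}\label{rem:lim}
For fixed $R$, bound states of different energies may contribute oscillating
terms to (\ref{free}). This is why we allow $\limsup$ and $\liminf$ in
(\ref{Q2}). The proof in \cite{Z} has to be read in the same way, as it too
controls these terms only for $R\to\infty$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}(c)]
By (b) and (\ref{Psi2}), $Q^{(2)}(a^*(f))=\|P_{ac}u(f)\|^2$. Collecting equal
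factors, write $A=\prod_ja^*(f_j)^{r_j}$ with $r_j\ge1$ and $f_j$ orthonormal in
$L^2(\R^3\times\Z_2)$. Then (\ref{Psi2}) becomes
\[\Psi=\sum_jr_j\,u(f_j)\otimes\Omega_j,\qquad
\Omega_j:=\prod_la^*(f_l)^{r_l-\delta_{jl}}\Omega .\]
The $\Omega_j$ are mutually orthogonal, and
$\|\Omega_j\|^2=r_j^{-1}\prod_lr_l!$. Therefore
\[\|P_{ac}\Psi\|^2=\Big(\prod_lr_l!\Big)\sum_jr_j\|P_{ac}u(f_j)\|^2 .\qedhere\]
\end{proof}

\subsection{Generalised eigenfunctions and Einstein's rule}
The last hypothesis is a part of \cite[Hypothesis 6]{Z}.
\begin{hypothesis}\label{H5}
The strong limit $\Omega^\pm$ of $e^{it(-\Delta)}e^{-it\hel}P_{ac}$ for
$t\to\mp\infty$ exists for one choice of sign. For each compact
$S\subset\R^3\setminus\{0\}$ there is a $\theta\in L^2(\R^3)$ with
\[\la x\ra^2\,\big|(\partial_k^\alpha w^{(0,1)}(k,\lambda)\varphi_0)(x)\big|
\le\theta(x)\qquad(k\in S,\ \lambda=\pm,\ |\alpha|\le2).\]
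\end{hypothesis}
Let $U$ be $\Omega^\pm$ followed by the unitary Fourier transform. Then
$\|Uu\|=\|P_{ac}u\|$, and $U$ intertwines $\hel$ with multiplication by $p^2$.
By (\ref{HS}), $Uh^{-1}\la x\ra^{-2}$ has an integral kernel
$\kappa\in L^2(\R^3\times\R^3)$, and we may assume $\kappa(p,\cdot)\in L^2$ for
every $p$. Put
$\overline{\varphi(p,x)}:=(p^2-e_0+1)\kappa(p,x)\la x\ra^2$. Then
\begin{equation}\label{gef}
(Uu)(p)=\int dx\,\overline{\varphi(p,x)}\,u(x)\quad\mbox{a.e.,}\qquad
u\in\D(\la x\ra^2).
\end{equation}
This property determines $\varphi$ almost everywhere, so the $\varphi(p,\cdot)$
are the generalised eigenfunctions used in \cite{Z}. As there, we define
\begin{equation}\label{rho}
\widehat\rho_\lambda(p,k):=\int dx\,\overline{\varphi(p,x)}\,
(w^{(0,1)}(k,\lambda)\varphi_0)(x).
\end{equation}
The $L^2$-valued function $y(k)=\la x\ra^2w^{(0,1)}(k,\lambda)\varphi_0$ is
$C^2$ on $\R^3\setminus\{0\}$. Indeed, $(\one-F_R)y$ is $C^2$ by Hypothesis
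\ref{H2}, and its derivatives of order $\le2$ converge locally uniformly for
$R\to\infty$ by Hypothesis \ref{H5}. So $\widehat\rho_\lambda(p,\cdot)$ is $C^2$
for every $p$, and
\[\partial_k^\alpha\widehat\rho_\lambda(\cdot,k)
=U\partial_k^\alpha w^{(0,1)}(k,\lambda)\varphi_0,\qquad|\alpha|\le2 .\]
In particular $\partial_k^\alpha\widehat\rho_\lambda\in L^2(\R^3\times S)$ for
compact $S\subset\R^3\setminus\{0\}$.

\begin{proof}[Proof of Theorem \ref{main}(d)]
Let $u$ be the vector (\ref{u}) for a photon with wave function $\phi$ and
polarisation $\lambda$, so that $Q^{(2)}_\lambda(\phi)=\|Uu\|^2$. Let $u_t$ be
the same integral restricted to $|s|\le t$. For every $p$ the function
\[\sigma_p(r):=\int_{|k|=r}d\mu(k)\,\widehat\rho_\lambda(p,k)\phi(k),\]
extended by zero to $r\le0$, belongs to $C_0^2(\R)$. By the intertwining
property and Fubini's theorem, for almost every $p$,
\begin{align}
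(Uu_t)(p)&=\int_{-t}^tds\int dk\,e^{is(p^2-e_0-|k|)}
\widehat\rho_\lambda(p,k)\phi(k)\label{Uut}\\
&=\int_{-t}^tds\,e^{is(p^2-e_0)}\int_\R dr\,e^{-isr}\sigma_p(r).\nonumber
\end{align}
Let $t\to\infty$. The left side converges to $Uu$ in $L^2$. The right side
converges for every $p$ by Fourier inversion. The two limits agree almost
everywhere, so
\[(Uu)(p)=2\pi\,\sigma_p(p^2-e_0).\]
Taking norms gives (d).
\end{proof}

\begin{remark}
Formula (\ref{Uut}), the identity
$Q^{(2)}_\lambda(\phi)=\lim_t\|Uu_t\|^2$ and the regularity of
$\widehat\rho_\lambda$ shown above also give \cite[Theorem 4.5]{Z}. In (d) only
momenta with $p^2=|k|-|e_0|$ contribute, which is Einstein's rule. In
particular $Q^{(2)}_\lambda(\phi)=0$ if $\phi$ is supported in
$\{|k|\le|e_0|\}$.
\end{remark}

\appendix
\section{Times of order $1/g$}
The introduction of \cite{Z} announces the second order formulas for all
$g^{-\alpha}<\tau(g)<g^{-1}$, a larger range than in its theorems. We used
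$g\tau\to0$ only for the second term of (\ref{split}). So the next lemma extends
Theorems \ref{main} and \ref{thm:exp} to all $\tau(g)\to\infty$ with $g\tau(g)$
bounded, which includes the announced range.

\begin{lemma}
If $\tau=\tau(g)\ge0$ and $g\tau$ is bounded, then
$(e^{-i\tau K_g}-e^{-i\tau K_0})\Psi\to0$ for $g\searrow0$.
\end{lemma}
\begin{proof}
By (\ref{E}) we may replace $K_g,K_0$ by $H_g,H_0$. By (\ref{Psi2}) and density
we may replace $\Psi$ by $\psi=A'(u\otimes\Omega)$, where $u\in\D(h)$ and $A'$
is a cloud of $N-1$ photons. Let $\eta(s):=e^{isH_0}e^{-isH_g}\psi$. Since
$\|\eta(\tau)\|=\|\psi\|$, it suffices to prove
$\la\psi,\eta(\tau)-\psi\ra\to0$.

By (\ref{W}) the norm $\|L\cdot\|$ is equivalent, uniformly in $g$, to
$\|(L+W)\cdot\|$, which $e^{-isH_g}$ preserves. Hence $\|\eta'(s)\|\le Cg$.
Commuting $W^{(1)}$ with $A'_s$ by Lemma \ref{lem:comm}, we find
\begin{equation}\label{eta}
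\la\psi,\eta'(s)\ra=-ig\la A'z(s),\eta(s)\ra+O\big(g\la s\ra^{-2}+g^2\big),
\end{equation}
where $z(s):=e^{isH_0}W^{(1)}e^{-isH_0}(u\otimes\Omega)$ is the one photon
vector
\[z(s)(\xi)=e^{is(\hel+\omega(\xi))}v_+(\xi)\,e^{-is\hel}h^{1/2}u .\]
Let $M(\xi)$ be the map $X\mapsto v_+(\xi)^*Xv_+(\xi)$ on the bounded operators
of $\Hel$, and $\gamma(r):=\|\int d\xi\,e^{ir\omega(\xi)}M(\xi)\|$. Then
$|\la z(s'),z(s)\ra|\le C\gamma(s-s')$. The function $M$ is integrable and $C^2$
away from $k=0$, so a smooth cutoff and (\ref{decay}) show that $\gamma(r)\to0$
for $|r|\to\infty$. Therefore, for every interval $I$ of length $\le\ell$,
\[\Big\|\int_Ids\,z(s)\Big\|\le C\ell\,\vartheta(\ell),\qquad
\vartheta(\ell):=\Big(\frac1\ell\int_{-\ell}^\ell dr\,\gamma(r)\Big)^{1/2}
\stackrel{\ell\to\infty}{\longrightarrow}0 .\]
Divide $[0,\tau]$ into at most $\tau/\ell+1$ such intervals. On each of them
$\eta$ is constant up to an error $Cg\ell$, and $A'$ is bounded on $\hr_1$.
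Integration of (\ref{eta}) thus gives
\[|\la\psi,\eta(\tau)-\psi\ra|\le
Cg(\tau+\ell)\big(\vartheta(\ell)+g\ell\big)+C(g+g^2\tau).\]
Let first $g\searrow0$ and then $\ell\to\infty$.
\end{proof}

\begin{thebibliography}{BKZ}
\bibitem[BFS]{BFS} V. Bach, J. Fr\"ohlich, I. M. Sigal: Quantum electrodynamics
of confined nonrelativistic particles. Adv. Math. 137 (1998), 299--395.
\bibitem[BKZ]{BKZ} V. Bach, F. Klopp, H. Zenk: Mathematical analysis of the
photoelectric effect. Adv. Theor. Math. Phys. 5 (2001), 969--999;
arXiv:math-ph/0210051.
\bibitem[Ei]{Ei} A. Einstein: \"Uber einen die Erzeugung und Verwandlung des
Lichtes betreffenden heuristischen Gesichtspunkt. Ann. Phys. 17 (1905),
132--148.
\bibitem[FGS]{FGS} J. Fr\"ohlich, M. Griesemer, B. Schlein: Asymptotic
electromagnetic fields in models of quantum-mechanical matter interacting with
the quantized radiation field. Adv. Math. 164 (2001), 349--398.
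\bibitem[GZ]{GZ} M. Griesemer, H. Zenk: On the atomic photoeffect in
non-relativistic QED. Comm. Math. Phys. 300 (2010), 615--639; arXiv:0910.1809.
\bibitem[HK]{HK} R. H{\o}egh-Krohn: Asymptotic fields in some models of quantum
field theory I. J. Math. Phys. 9 (1968), 2075--2080.
\bibitem[PS]{PS} T. Poerschke, G. Stolz: On eigenfunction expansions and
scattering theory. Math. Z. 212 (1993), 337--357.
\bibitem[RS3]{RS3} M. Reed, B. Simon: Methods of Modern Mathematical Physics
III: Scattering Theory. Academic Press, 1979.
\bibitem[Z]{Z} H. Zenk: Ionisation by quantised electromagnetic fields: The
photoelectric effect. Rev. Math. Phys. 20 (2008), 367--406;
arXiv:math-ph/0610023.
\end{thebibliography}
\end{document}
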